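\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\up}{u_\mathrm{p}}
\newcommand{\uo}{u_\mathrm{o}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Travelling waves for a Frenkel-Kontorova chain:\\ a short proof by factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Buffoni, Schwetlick and Zimmer proved that a Frenkel-Kontorova chain carries heteroclinic travelling waves if its
  on-site potential has two quadratic wells and a narrow $C^2$ barrier between them. We give a short, self-contained
  proof. The linear part of the equation is the product of a harmonic oscillator and an operator whose inverse is a
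  positive geometric series. This yields the wave for the piecewise quadratic potential, together with its sign
  condition. One contraction in the supremum norm then gives the wave for the smooth potential, with an explicit bound
  on the admissible width of the barrier.
\end{abstract}

\section{Introduction}

The subject of this note is the equation
\begin{equation}
  \label{eq:main}
  c^2u''-\Delta_D u+\alpha u-\alpha\psi'(u)=0\qquad\text{on }\RR,
\end{equation}
in which $\Delta_Du(x):=u(x+1)-2u(x)+u(x-1)$ and $\psi'$ equals the sign function outside a short interval
$(-\epsilon,\epsilon)$. For $\alpha>0$, the on-site potential $g(u)=\frac12\alpha u^2-\alpha\psi(u)$ has wells at
$\pm1$. A theorem of Buffoni, Schwetlick and Zimmer~\cite{BSZ17} provides, for suitable $\alpha$ and $c$, a solution
which oscillates in one well near $-\infty$ and in the other near $+\infty$. We prove this theorem by elementary means.

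There are two mathematical obstacles. The linear part of~\eqref{eq:main} annihilates a sinusoid, so it has no bounded
inverse on $L^2(\RR)$ or $L^\infty(\RR)$. Moreover, the oscillations of the solution are large and do not decay, and one
has to show that they never carry it back over the barrier. This requirement is known as the sign condition.

In physical terms, $u(j-ct)$ is the displacement of the $j$th atom in the chain of Frenkel and Kontorova~\cite{FK39},
and a heteroclinic solution is a dislocation moving at speed $c$; see~\cite{BK98} for a survey.

Waves of small amplitude were constructed by Iooss and Kirchg\"assner~\cite{IK00}. Much of the work on large waves
concerns the case $\psi'=\sgn$, for which Atkinson and Cabrera~\cite{AC65} found formal solutions as Fourier integrals;
the role of the sign condition is discussed in~\cite{KT03}. Kreiner and Zimmer~\cite{KZ11} proved existence in this case
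for $c^2\in[0.83,1]$, by quantitative Fourier estimates in the manner of~\cite{SZ09}. The proof in~\cite{BSZ17} takes
their wave as given. It inverts the linear part on weighted data subject to an orthogonality condition, enforces this
condition through an implicitly defined parameter, truncates the nonlinearity, and applies Schauder's theorem after a
compactness argument. A later paper~\cite{BSZ19} adds centre manifold theory to reach slightly anharmonic wells, which
we do not treat.

Here both obstacles are removed by one factorisation of the linear part, identity~\eqref{eq:factor} below. It confines
the resonance to an ordinary differential operator with an explicit Green's function. The other factor is inverted by a
series whose terms all have the right sign, so that a single term proves the sign condition. Thus the existence result
of~\cite{KZ11} is reproved rather than assumed, and no Fourier estimates, solvability conditions, truncations or
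compactness arguments are needed.

Several ingredients have precedents. For Fermi-Pasta-Ulam chains it is standard to write $\Delta_D$ as the second
derivative of an average, as in~\cite{HMSZ13}; our factorisation is the analogue at a nonzero wave number. Cones
invariant under averaging are used by Herrmann~\cite{He10}. Reduction to an unknown supported in the core of the wave is
familiar from work on trilinear forces~\cite{FCC77,Va10}. The contraction rests on the observation that the perturbation
acts only near $x=0$, where the corrector vanishes. This idea is taken from Herrmann, Matthies, Schwetlick and
Zimmer~\cite{HMSZ13}, and it also underlies the estimates in~\cite{BSZ17}. We have not found the
factorisation~\eqref{eq:factor}, or the resulting proof of the sign condition, in earlier work.

As a by-product, Section~\ref{sec:two} obtains waves with two transitions, first constructed in~\cite{BSZ17}, from a
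closed formula. That section is not needed for the main theorem.

\section{Setup and main result}

As in~\cite{KZ11,BSZ17}, the parameters are linked by
\begin{equation}
  \label{eq:alpha}
  k:=\frac\pi2,\qquad \alpha=c^2k^2-2 .
\end{equation}
The linear part of~\eqref{eq:main} is then
\begin{equation*}
  Lu:=c^2u''-\Delta_Du+\alpha u=c^2(u''+k^2u)-u(\cdot+1)-u(\cdot-1),
\end{equation*}
and $L\sin(k\cdot)=L\cos(k\cdot)=0$. Our only restriction on the speed is $\alpha>0$, that is,
$c^2>8/\pi^2=0.810\ldots$, and we set
\begin{equation}
  \label{eq:const}
  q:=\frac{2}{c^2k^2}\in(0,1),\qquad a:=\frac{q(1-q)}{15},\qquad
  B:=\frac{1-q}{1-qk/2}=\frac{c^2k^2-2}{c^2k^2-k}.
\end{equation}
For $x\ge0$ we write $m(x):=\min\{x,1\}$.

\begin{theorem}
  \label{theo:main}
  Let $c^2>8/\pi^2$, let $\alpha$ and $a$ be as in~\eqref{eq:alpha} and~\eqref{eq:const}, and let
  $0<\epsilon\le a^2/5$. Suppose that $\psi\in C^2(\RR)$ is even, that $\psi'(s)=\sgn(s)$ for $\abs s\ge\epsilon$, and
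  that $\abs{\psi''}\le2/\epsilon$. Then~\eqref{eq:main} has an odd solution $u\in C^2(\RR)$ with $u\ge am$ on
  $[0,\infty)$. It is heteroclinic: for some $\lambda\in[0,1-a]$ and $\theta\in\RR$,
  \begin{equation*}
    u(x)\mp1-\lambda\sin(kx\pm\theta)\to0\qquad\text{as }x\to\pm\infty .
  \end{equation*}
\end{theorem}

Since $a$ is bounded away from $0$ for $c^2\in[0.83,1]$, one threshold for $\epsilon$ serves all these speeds. We thus
recover~\cite[Theorem~2.2]{BSZ17}. The smallness of $\epsilon$ is tacit in that statement and explicit in its detailed
version~\cite[Theorem~3.1]{BSZ17}, which we also prove. Some bound is necessary, since for $\epsilon>2$ the potential
$g$ is strictly convex and has only one well.

The proof needs one auxiliary result on $L$. Let $p(y):=\frac k2\cos(ky)$ for $\abs y\le1$ and $p(y):=0$ otherwise, and
define
\begin{equation*}
  Pw:=p*w,\qquad M:=(1-q)\sum_{n=0}^\infty q^nP^n=(1-q)(I-qP)^{-1}.
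\end{equation*}
The function $p$ is an even probability density, and the weights $(1-q)q^n$ have sum $1$. Hence $P$ and $M$ preserve
oddness, do not increase the $L^\infty$ or the $L^2$ norm, and commute with differentiation on $W^{1,\infty}(\RR)$.

\begin{proposition}
  \label{prop:M}
  For $w\in H^2_\loc(\RR)$,
  \begin{equation}
    \label{eq:factor}
    Lw=c^2\Big(\frac{d^2}{dx^2}+k^2\Big)(w-qPw).
  \end{equation}
  Furthermore, $M$ has the following properties.
  \begin{enumerate}
  \item[(i)] If $w\in W^{2,\infty}(\RR)$, then $LMw=\alpha(w+k^{-2}w'')$.
  \item[(ii)] If $w$ is bounded, odd and nonnegative on $[0,\infty)$, then $Mw\ge q(1-q)Pw$ on $[0,\infty)$.
  \item[(iii)] $M1=1$ and $M\cos(k\cdot)=B\cos(k\cdot)$. If $w$ is bounded and continuous and vanishes on $[1,\infty)$,
    then $\abs{Mw(x)}\le q^{x-1}\norm w_\infty$ for $x\ge0$.
  \end{enumerate}
\end{proposition}

\begin{proof}
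  Differentiate $Pw(x)=\frac k2\int_{x-1}^{x+1}\cos(k(x-y))w(y)\,dy$ twice. Since $\cos k=0$ and $\sin k=1$, the result
  is
  \begin{equation*}
    (Pw)''+k^2Pw=\tfrac12k^2\big(w(\cdot+1)+w(\cdot-1)\big).
  \end{equation*}
  As $c^2qk^2=2$, this is~\eqref{eq:factor}. Claim~(i) follows, because $(I-qP)M=(1-q)I$ and $c^2k^2(1-q)=\alpha$.

  For $w$ as in~(ii) and $x\ge0$,
  \begin{equation*}
    Pw(x)=\int_0^\infty\big(p(x-y)-p(x+y)\big)w(y)\,dy\ge0,
  \end{equation*}
  since $p(y)$ is a nonincreasing function of $\abs y$. By induction, every term of the series for $Mw$ is nonnegative
  on $[0,\infty)$. Keeping only the term $n=1$ gives~(ii).

  The identities in~(iii) follow from $P1=1$ and $P\cos(k\cdot)=\frac k2\cos(k\cdot)$. If $w$ vanishes on $[1,\infty)$,
  then $P^nw$ vanishes on $[n+1,\infty)$. So only the terms with $n>x-1$ contribute to $Mw(x)$, and their weights add up
  to at most $q^{x-1}$.
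\end{proof}

\section{Proof of Theorem~\ref{theo:main}}

\subsection{Preliminaries}

We first solve the problem with $\psi'=\sgn$. Put
\begin{equation*}
  w_0(x):=\sgn(x)(1-\cos(kx)),\qquad \up:=Mw_0 .
\end{equation*}

\begin{lemma}
  \label{lem:up}
  The function $\up\in W^{2,\infty}(\RR)$ is odd and satisfies
  \begin{equation*}
    L\up=\alpha\sgn\ \text{ a.e.\ on }\RR,\qquad \up\ge3am\ \text{ on }[0,\infty).
  \end{equation*}
  Moreover, $\eta:=\up-1+B\cos(k\cdot)$ and $\eta'$ are $O(q^x)$ for $x\ge0$.
\end{lemma}

\begin{proof}
  The function $w_0\in W^{2,\infty}(\RR)$ is odd and $w_0+k^{-2}w_0''=\sgn$, so Proposition~\ref{prop:M}(i) gives the
  equation. For $x\ge0$ and $m=m(x)$, the product formula for cosines gives
  \begin{equation*}
    Pw_0(x)=\frac k2\Big(\int_{-1}^m-\int_m^1\Big)
    \Big[\cos(ky)-\tfrac12\cos(kx)-\tfrac12\cos(k(2y-x))\Big]dy .
  \end{equation*}
  The last term contributes nothing, since $\sin(k(2y-x))$ equals $\sin(kx)$ at each of the points $y=-1,m,1$. Hence
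  \begin{equation*}
    Pw_0(x)=\sin(km)-\tfrac k2\,m\cos(kx)\ge\big(1-\tfrac\pi4\big)m\ge\tfrac15m,
  \end{equation*}
  where $\sin(km)\ge m$ holds by concavity. Now Proposition~\ref{prop:M}(ii) yields $\up\ge3am$. Finally, the function
  $z_0:=w_0-1+\cos(k\cdot)$ vanishes on $[0,\infty)$, so Proposition~\ref{prop:M}(iii) bounds $\eta=Mz_0$ and
  $\eta'=Mz_0'$.
\end{proof}

We can now formulate the precise version of Theorem~\ref{theo:main}.

\begin{theorem}
  \label{theo:detail}
  Under the hypotheses of Theorem~\ref{theo:main}, let $\abs\gamma\le a/2$, and let $\uo\in H^2_\loc(\RR)$ be odd with
  $\uo-\cos(k\cdot)\in H^2(0,\infty)$. Then~\eqref{eq:main} has a solution with all the properties listed in
  Theorem~\ref{theo:main} which is of the form
  \begin{equation}
    \label{eq:split}
    u=\up+\beta\uo+\gamma\sin(k\cdot)-r,\qquad \abs\beta\le C\epsilon^2,\quad
    \norm r_{H^2(\RR)}\le C\epsilon^{1/2},
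  \end{equation}
  with $r$ odd. The constant $C$ depends only on $\uo$ and $c$, and is uniform for $c^2$ in compact subsets of
  $(8/\pi^2,\infty)$.
\end{theorem}

This contains~\cite[Theorem~3.1]{BSZ17}. The assumption on $\uo$ made there is stronger than ours, and the conclusion
$\norm r_{H^2(\RR)}<\rho$ holds for any given $\rho>0$ once $\epsilon<\min\{a^2/5,\rho^2/C^2\}$. It only remains to
match the notation, since in~\cite{BSZ17} the symbol $\up$ denotes the wave $\tilde u\in H^2_\loc(\RR)$ of Kreiner and
Zimmer. That wave is odd, solves $L\tilde u=\alpha\sgn$, and satisfies $\tilde u(x)-1+B\cos(kx)\to0$ as $x\to\infty$
(see~\cite[Theorem~4.1]{KZ11} and its description in~\cite[Section~2]{BSZ17}). So $v:=\tilde u-\up$ tends to $0$ at
$\pm\infty$ and $Lv=0$. By~\eqref{eq:factor}, $v-qPv$ is a sinusoid which tends to $0$, and so it vanishes. Thus
$\norm v_\infty\le q\norm v_\infty$, that is, $\tilde u=\up$.

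\subsection{Application of Banach's fixed point theorem}

Our unknown is the deviation $f(x)$ of the force $\psi'(u(x))$ from $\sgn(x)$. Put
\begin{equation*}
  \delta:=\frac\epsilon a<1,\qquad \kappa:=\frac{2k^2\epsilon}{a^2}\le\frac{\pi^2}{10}<1,
\end{equation*}
and let $X$ be the Banach space of odd functions in $L^\infty(\RR)$ which vanish outside $[-\delta,\delta]$. For
$f\in X$, let
\begin{equation*}
  Gf(x):=\frac k2\int_{-\delta}^{\delta}\sin(k\abs{x-y})f(y)\,dy .
\end{equation*}
Then $Gf\in W^{2,\infty}(\RR)$ is odd, and differentiation shows that
\begin{equation}
  \label{eq:G}
  Gf+k^{-2}(Gf)''=f,\qquad \norm{Gf}_\infty,\ \norm{(Gf)'}_\infty\le k^2\delta\norm f_\infty .
\end{equation}
The function $MGf$ obeys the same two bounds and, being odd, vanishes at $0$. Therefore
\begin{equation}
  \label{eq:MG}
  \abs{MGf(x)}\le k^2\delta\norm f_\infty\,m(x)\qquad\text{for }x\ge0 .
\end{equation}
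Define the odd functions
\begin{equation*}
  u_f:=\up+\gamma\sin(k\cdot)+MGf,\qquad Tf:=\psi'(u_f)-\sgn .
\end{equation*}
By Lemma~\ref{lem:up}, Proposition~\ref{prop:M}(i) and~\eqref{eq:G}, we have $Lu_f=\alpha(\sgn+f)$. So $u_f$
solves~\eqref{eq:main} whenever $Tf=f$.

\begin{lemma}
  \label{lem:T}
  The map $T$ is a contraction of the ball $\{f\in X:\norm f_\infty\le2\}$ into itself, and $u_f\ge am$ on $[0,\infty)$
  for every $f$ in this ball.
\end{lemma}

\begin{proof}
  Let $f$ be in the ball. On $[0,\infty)$ we have $\abs{\gamma\sin(k\cdot)}\le k\abs\gamma m\le am$, and
  $\abs{MGf}\le\kappa am\le am$ by~\eqref{eq:MG}. Since $\up\ge3am$, it follows that $u_f\ge am$. For $x\ge\delta$ this
  gives $u_f(x)\ge\epsilon$, and thus $Tf(x)=0$. Also $\norm{Tf}_\infty\le2$, because
  $\abs{\psi'(s)-1}=\abs{\psi'(s)-\psi'(\epsilon)}\le2$ for $0\le s\le\epsilon$. So $Tf$ lies in the ball. If
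  $\tilde f$ is another element of the ball and $0\le x\le\delta$, then~\eqref{eq:MG} gives
  \begin{equation*}
    \abs{Tf(x)-T\tilde f(x)}\le\frac2\epsilon\abs{MG(f-\tilde f)(x)}
    \le\frac{2k^2\delta^2}\epsilon\norm{f-\tilde f}_\infty=\kappa\norm{f-\tilde f}_\infty .\qedhere
  \end{equation*}
\end{proof}

Let $f$ be the fixed point of $T$ in this ball and $u:=u_f$. Then $u\in W^{2,\infty}(\RR)$ solves~\eqref{eq:main} almost
everywhere. The equation shows that $u''$ is continuous, so $u$ is a classical solution.

\subsection{Verification of the asymptotic behaviour}

Since $f$ is odd, for $x\ge\delta$ we have
\begin{equation*}
  Gf(x)=b\cos(kx),\qquad b:=-\frac k2\int_{-\delta}^\delta\sin(ky)f(y)\,dy,\qquad\abs b\le k^2\delta^2 .
\end{equation*}
So $z:=Gf-b\cos(k\cdot)$ vanishes on $[\delta,\infty)$, and $\norm z_\infty+\norm{z'}_\infty=O(\epsilon)$
by~\eqref{eq:G}. Set $\beta:=Bb=O(\epsilon^2)$. Proposition~\ref{prop:M}(iii) gives
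\begin{equation}
  \label{eq:tail}
  MGf=\beta\cos(k\cdot)+Mz,\qquad \abs{Mz(x)}+\abs{(Mz)'(x)}=O(\epsilon q^x)\quad\text{for }x\ge0 .
\end{equation}
Together with Lemma~\ref{lem:up}, this shows that
\begin{equation*}
  u(x)=1+(\beta-B)\cos(kx)+\gamma\sin(kx)+O(q^x)\qquad\text{as }x\to\infty .
\end{equation*}
The amplitude $\lambda$ of the oscillation is at most $1-a$, because $u\ge a$ on $[1,\infty)$. The behaviour at
$-\infty$ follows by oddness, and Theorem~\ref{theo:main} is proved.

To obtain~\eqref{eq:split}, put $r:=\beta\uo-MGf$. This function is odd and lies in $H^2_\loc(\RR)$, so it suffices to
estimate it on $(0,\infty)$. By~\eqref{eq:tail},
\begin{equation*}
  r=\beta\big(\uo-\cos(k\cdot)\big)-Mz,\qquad\norm{Mz}_{H^1(0,\infty)}=O(\epsilon).
\end{equation*}
Finally, $(Mz)''=k^2(Mf-Mz)$ by~\eqref{eq:G}, and $\norm{Mf}_{L^2}\le\norm f_{L^2}\le2\sqrt{2\delta}$. Hence
$\norm r_{H^2(\RR)}=O(\epsilon^{1/2})$. All implied constants depend only on $\uo$ and $q$, and are uniform for $q$ in
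compact subsets of $(0,1)$. This proves Theorem~\ref{theo:detail}. \qed

\section{Two-transition solutions}
\label{sec:two}

For $\psi'=\sgn$, waves which cross the barrier twice were found in~\cite[Theorem~4.3]{BSZ17} by gluing two fronts and
correcting the error. With Lemma~\ref{lem:up} at hand, the two fronts can simply be superposed. As in~\cite{BSZ17}, a
multiple of $\cos(k\cdot)$ keeps the zeros in place.

\begin{theorem}
  Let $c^2>8/\pi^2$, let $\alpha$ be as in~\eqref{eq:alpha}, and let $\psi'=\sgn$. For every sufficiently large even
  integer $x_0$, the function
  \begin{equation*}
    u(x):=1+\up(x-x_0)-\up(x+x_0)-\big(1-\up(2x_0)\big)\cos(k(x+x_0))
  \end{equation*}
  is even, has the sign of $\abs x-x_0$, and solves~\eqref{eq:main} almost everywhere.
\end{theorem}

\begin{proof}
  The function $u$ is even, because $\up$ is odd and $kx_0$ is a multiple of $\pi$. Since $L1=\alpha$,
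  Lemma~\ref{lem:up} gives $Lu=\alpha\sgn(\abs x-x_0)$ almost everywhere. So it is enough to determine the sign of $u$
  on $[0,\infty)$. The difference
  \begin{equation*}
    h(x):=u(x)-\up(x-x_0)=\eta(2x_0)\cos(k(x+x_0))-\eta(x+x_0)
  \end{equation*}
  vanishes at $x_0$, and $h$ and $h'$ are $O(q^{x_0})$ uniformly on $[0,\infty)$. For large $x_0$ we therefore have
  $\abs{h(x)}\le a\,m(\abs{x-x_0})\le\frac13\abs{\up(x-x_0)}$ for all $x\ge0$. Hence $u(x)$ has the sign of $x-x_0$
  there.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC65} W.~Atkinson and N.~Cabrera. Motion of a Frenkel-Kontorowa dislocation in a one-dimensional crystal.
  \emph{Phys. Rev.} 138 (1965), A763--A766.

\bibitem{BK98} O.~M. Braun and Yu.~S. Kivshar. Nonlinear dynamics of the Frenkel-Kontorova model. \emph{Phys. Rep.} 306
  (1998), 1--108.

\bibitem{BSZ17} B.~Buffoni, H.~Schwetlick and J.~Zimmer. Travelling waves for a Frenkel-Kontorova chain.
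  \emph{J. Differential Equations} 263 (2017), 2317--2342. Statement numbers refer to arXiv:1507.03189 (July 2015).

\bibitem{BSZ19} B.~Buffoni, H.~Schwetlick and J.~Zimmer. Travelling heteroclinic waves in a Frenkel-Kontorova chain with
  anharmonic on-site potential. \emph{J. Math. Pures Appl.} 123 (2019); arXiv:1607.08534.

\bibitem{FCC77} N.~Flytzanis, S.~Crowley and V.~Celli. High velocity dislocation motion and interatomic force law.
  \emph{J. Phys. Chem. Solids} 38 (1977), 539--552.

\bibitem{FK39} J.~Frenkel and T.~Kontorova. On the theory of plastic deformation and twinning. \emph{Acad. Sci. USSR
    J. Phys.} 1 (1939), 137--149.

\bibitem{He10} M.~Herrmann. Unimodal wavetrains and solitons in convex Fermi-Pasta-Ulam chains. \emph{Proc. Roy. Soc.
    Edinburgh Sect. A} 140 (2010), 753--785; arXiv:0901.3736.

\bibitem{HMSZ13} M.~Herrmann, K.~Matthies, H.~Schwetlick and J.~Zimmer. Subsonic phase transition waves in bistable
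  lattice models with small spinodal region. \emph{SIAM J. Math. Anal.} 45 (2013), 2625--2645; arXiv:1206.0268.

\bibitem{IK00} G.~Iooss and K.~Kirchg\"assner. Travelling waves in a chain of coupled nonlinear oscillators.
  \emph{Comm. Math. Phys.} 211 (2000), 439--464.

\bibitem{KZ11} C.-F. Kreiner and J.~Zimmer. Existence of subsonic heteroclinic waves for the Frenkel-Kontorova model
  with piecewise quadratic on-site potential. \emph{Nonlinearity} 24 (2011), 1137--1163.

\bibitem{KT03} O.~Kresse and L.~Truskinovsky. Mobility of lattice defects: discrete and continuum approaches.
  \emph{J. Mech. Phys. Solids} 51 (2003), 1305--1332.

\bibitem{SZ09} H.~Schwetlick and J.~Zimmer. Existence of dynamic phase transitions in a one-dimensional lattice model
  with piecewise quadratic interaction potential. \emph{SIAM J. Math. Anal.} 41 (2009), 1231--1271.

\bibitem{Va10} A.~Vainchtein. The role of spinodal region in the kinetics of lattice phase transitions.
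  \emph{J. Mech. Phys. Solids} 58 (2010), 227--240.

\end{thebibliography}

\end{document}
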